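\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\To}{\mathbb{T}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\Ap}{\mathcal{A}_p}
\newcommand{\An}{\mathcal{A}_{p,n}}
\newcommand{\Ip}{\mathcal{I}_p}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Ds}{\mathcal{D}_\sigma}
\newcommand{\fcb}{\mathcal{F}C_b^2}
\newcommand{\pb}{{\bar p}}
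\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\scp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\title[Kolmogorov Operators for Power Law Fluids]{$L^r$-Uniqueness of Kolmogorov Operators for Two-Dimensional Power Law Fluids with Arbitrary Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60H15, 76A05, 47D07, 35R15}

\begin{document}

\begin{abstract}
We study the Kolmogorov operator $K$ of an incompressible power law fluid on the two-dimensional torus driven by additive Gaussian noise. Sauer proved that $K$, defined on cylinder functions, is $L^2$-unique with respect to infinitesimally invariant measures with exponential moments if the power law exponent $p$ lies in $(p^\ast,2)$, $p^\ast\approx 1.604$, and he posed the case $p>2$ as an open question. Under the same assumption on the noise we prove $L^r$-uniqueness for every $p\in(1,\infty)$ and every $r\in[1,\infty)$. The reference measure may be any infinitesimally invariant probability measure with finite mean enstrophy (for $p\le2$) or finite mean energy dissipation (for $p\ge 2$). We show that such measures exist and that they have moments of all orders in $H^s$ for every $s<2$.
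\end{abstract}

\maketitle

\section{Introduction}

The Kolmogorov operator of a stochastic partial differential equation is known explicitly only on a small space of test functions, and one has to ask whether this restriction determines a semigroup. For the two-dimensional stochastic Navier--Stokes equations the question was studied in Lebesgue spaces of an invariant measure by Barbu, Da Prato and Debussche \cite{BDD} and by Stannat \cite{Sta1,Sta2}, and in spaces of continuous functions by R\"ockner and Sobol \cite{RS} and by Da Prato and Debussche \cite{DD2}. Gautam and Mohan \cite{GM1,GM2} recently treated convective Brinkman--Forchheimer equations. All these equations are semilinear. The subject of this article is the quasilinear system
\begin{equation}\label{eq:SPDE}
\partial_t u=\Div\bS(\bE u)-(u\cdot\nabla)u-\nabla\pi+\sqrt Q\,\dot W,\qquad \Div u=0
\end{equation}
on the torus $\To=(\R/2\pi\mathbb Z)^2$. Here $\bE u=\frac12(\nabla u+\nabla u^T)$, $W$ is a cylindrical Wiener process, and the stress obeys the power law
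\begin{equation}\label{eq:stress}
\bS(E)=\nu_0\big(1+|E|^2\big)^{\frac{p-2}{2}}E .
\end{equation}
The fluid is shear thinning for $p<2$, Newtonian for $p=2$ and shear thickening for $p>2$.

The deterministic theory is presented in \cite{MNRR}. Martingale solutions of \eqref{eq:SPDE} were constructed by Terasawa and Yoshida \cite{TY}, and variational solutions for $p\ge2$ by Liu and R\"ockner \cite{LR}. Ergodicity of shear thickening models is studied in \cite{BT,Bu}. The work closest to ours, whose setting we adopt, is that of Sauer \cite{Sauer}. He considers the operator
\[
K\phi(x)=\tfrac12\tr\big(QD^2\phi(x)\big)+\scp{F(x)}{D\phi(x)}
\]
on smooth cylinder functions, where $F$ is the drift of \eqref{eq:SPDE}. For $p\in(1,2)$ he constructs an infinitesimally invariant measure with exponential moments. He then proves that $K$ is $L^2$-unique with respect to every such measure if $p\in(p^\ast,2)$, where $p^\ast\approx1.60407$ is a root of $p^3-8p^2+14p-6$. To our knowledge this range has not been enlarged since. The lower bound comes from an exponential moment that is needed to estimate the gradient of the transition semigroup. The upper bound comes from the need to have $\norm{F}_{L^2(\To)}$ square integrable, and the extension to $p>2$ is stated in \cite{Sauer} as an open question.

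We remove both restrictions. Theorem \ref{thm:main} shows that $K$ is $L^r$-unique for all $p\in(1,\infty)$ and all $r\in[1,\infty)$. The assumption on the noise is unchanged, and the exponential moment hypothesis on the measure is replaced by a single polynomial moment. The proof has two main steps. The first is a regularity result, Theorem \ref{thm:measure}, which gives moments of all orders for almost two derivatives. The second is a construction of approximate solutions of the resolvent equation from a pair of Hamilton--Jacobi--Bellman equations. Their errors have opposite signs, and infinitesimal invariance then forces both errors to be small. This step uses the drift only as an element of a negative Sobolev space.

\section{Main Results}

Let $\Ds$ be the space of smooth, divergence free vector fields on $\To$ with mean zero, and let $H$ be its closure in $L^2$. The Stokes operator is $A=\Delta$. We write $H^s$ for the space with norm $\norm{x}_{H^s}=\norm{(-A)^{s/2}x}_H$, and $V=H^1$, $V^\ast=H^{-1}$. For $1<q<\infty$ let $H^{1,q}$ be the closure of $\Ds$ under $\norm{x}_{1,q}=\norm{\nabla x}_{L^q}$. All these norms are extended to $H$ by the value $+\infty$, which makes them lower semicontinuous on $H$. The exponent conjugate to $q$ is $q'$.

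\begin{assum}\label{assum:S}
$\bS$ is given by \eqref{eq:stress} with $\nu_0>0$ and $p\in(1,\infty)$.
\end{assum}

Let $(e_k)_{k\in\mathbb Z^2\setminus\{0\}}$ be the real Fourier basis of $H$, so that $Ae_k=-|k|^2e_k$. Our assumption on the noise is that of \cite{Sauer}. It requires neither smallness nor nondegeneracy.

\begin{assum}\label{assum:Q}
$Q\in L(H)$ is symmetric and nonnegative, and $C_Q:=\sum_k\norm{\sqrt Qe_k}_V^2<\infty$.
\end{assum}

Both assumptions are in force throughout. The second one implies
\begin{equation}\label{eq:Q}
\scp{Qy}{y}\le C_Q\norm{y}_{V^\ast}^2,\qquad y\in H.
\end{equation}
Put $\pb=\max\{p,2\}$ and $X=H^{1,\pb}$. The drift is the continuous map $F=\Ap+B:X\to X^\ast$ given by
\[
\scp{\Ap(x)}{z}=-\int_{\To}\bS(\bE x):\bE z\dd\xi,\qquad
\scp{B(x)}{z}=\int_{\To}(x\otimes x):\bE z\dd\xi .
\]

Let $H_n$ be the span of the $e_k$ with $\max\{|k_1|,|k_2|\}\le n$, and let $\pi_n$ be the orthogonal projection onto $H_n$. We always take $n\geq3$. Since the frequencies are truncated to a square, the theorem of M.~Riesz shows that the $\pi_n$ are uniformly bounded on each $H^{1,q}$ and converge strongly to the identity there. The space of cylinder functions is
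\[
\fcb=\big\{\phi\circ\pi_n:\ n\ge3,\ \phi\in C_b^2(H_n)\big\},
\]
and we identify $\phi$ with $\phi\circ\pi_n$. For $\phi\in\fcb$ the function
\[
K\phi(x)=\tfrac12\tr\big(QD^2\phi(x)\big)+\scp{\Ap(x)+B(x)}{D\phi(x)}
\]
is continuous on $X$ and satisfies
\begin{equation}\label{eq:growth}
|K\phi(x)|\le C_\phi\big(1+\norm{x}_X^{\pb-1}+\norm{x}_H^2\big).
\end{equation}
We denote by $\cM$ the set of all probability measures $\mu$ on $H$ which satisfy
\begin{equation}\label{eq:M}
\int\norm{x}_X^{\pb}\dd\mu(x)<\infty
\end{equation}
and are infinitesimally invariant, that is, $\int K\phi\dd\mu=0$ for all $\phi\in\fcb$. Condition \eqref{eq:M} means finite mean enstrophy if $p\le2$ and finite mean energy dissipation if $p\ge2$.

If $\mu\in\cM$ and $K(\fcb)\subset L^r(\mu)$, then $(K,\fcb)$ is a densely defined dissipative operator on $L^r(\mu)$. It is called \emph{$L^r$-unique} with respect to $\mu$ if
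\begin{equation}\label{eq:range}
(1-K)(\fcb)\ \text{ is dense in }L^r(\mu).
\end{equation}
In that case its closure generates a Markovian $C_0$-semigroup of contractions, and no other $C_0$-semigroup on $L^r(\mu)$ has a generator extending $K$. See \cite[Chapter 1]{Eberle} for these facts.

\begin{thm}\label{thm:measure}
The set $\cM$ is not empty. Every $\mu\in\cM$ satisfies
\[
\int\norm{x}_{H^s}^m\dd\mu(x)<\infty\qquad\text{for all } s<2 \text{ and } m\ge1 .
\]
In particular $K(\fcb)\subset L^r(\mu)$ for all $r\in[1,\infty)$.
\end{thm}

\begin{rem}
The conclusion can fail for every $s>2$. Take $p=2$, $Qe_{(j,0)}=j^{-3}(\log j)^{-2}e_{(j,0)}$ for $j\ge2$, and $Qe_k=0$ for all other $k$. Since $B$ vanishes on the span of these shear flows, the Gaussian invariant measure of the linear equation belongs to $\cM$. Its second moment in $H^s$ is infinite for $s>2$.
\end{rem}

\begin{thm}\label{thm:main}
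Let $p\in(1,\infty)$, $\mu\in\cM$ and $r\in[1,\infty)$. Then $(K,\fcb)$ is $L^r$-unique with respect to $\mu$.
\end{thm}

\begin{rem}
The exponential moment bound assumed in \cite{Sauer} implies \eqref{eq:M}. The uniqueness theorem of that paper is therefore contained in the case $r=2$, $p^\ast<p<2$. We do not know whether for $p<2$ the exponent $\pb=2$ in \eqref{eq:M} and in the definition of $X$ can be lowered to $p$. Some condition of this kind is natural: already for $p=2$ and $Q=0$, weak solutions of \eqref{eq:SPDE} are not unique in $L^2(0,T;H)\cap L^1(0,T;V)$, see \cite{CL}.
\end{rem}

Theorem \ref{thm:measure} is proved in Section \ref{sec:measure} and Theorem \ref{thm:main} in Section \ref{sec:main}. The deterministic estimates for the drift are collected in the appendix. Constants $c,C>0$ may change from line to line and may depend on fixed parameters, but never on $n$. We use the notation
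\begin{gather*}
\omega_x=\big(1+|\bE x|^2\big)^{1/2},\qquad
\Ip(x)=\int_{\To}\omega_x^{p-2}|\nabla\bE x|^2\dd\xi,\qquad
J(x)=1+\Ip(x)+\norm{x}_V^{\pb},\\
N(x)=\norm{x}_{H^{3/2}}+\norm{x}_{1,2p}^p+\norm{x}_X^{\pb},\qquad
\cV_m(x)=\big(1+\norm{x}_V^2\big)^m,\qquad b=\max\{2,p'\}.
\end{gather*}

\section{Proof of Theorem \ref{thm:measure}}\label{sec:measure}

We begin, as in \cite{TY,Sauer}, with the enstrophy balance for the Galerkin equation
\begin{equation}\label{eq:galerkin}
\mathrm du_n=F_n(u_n)\dd t+\mathrm dW_n .
\end{equation}
Here $F_n=\An+B_n$ with $\An=\pi_n\Ap$ and $B_n=\pi_nB$ on $H_n$, and $W_n$ is a Brownian motion in $H_n$ with covariance $Q_n=\pi_nQ\pi_n$. Let $K_n$ be the generator of \eqref{eq:galerkin}. By Lemmas \ref{lem:S} and \ref{lem:B} and by \eqref{eq:Q},
\[
\mathrm d\norm{u_n}_V^2+c\,\Ip(u_n)\dd t\le C_Q\dd t+\mathrm dM,\qquad
\mathrm d\langle M\rangle\le4C_Q\norm{u_n}_V^2\dd t,
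\]
with a local martingale $M$. Hence \eqref{eq:galerkin} has a unique global strong solution, and the Burkholder--Davis--Gundy inequality gives, for $m\ge1$,
\begin{equation}\label{eq:apriori}
\EE\Big(\sup_{t\le T}\norm{u_n(t)}_V^2+\int_0^T\Ip(u_n)\dd t\Big)^m\le C_{m,T}\big(1+\EE\norm{u_n(0)}_V^{2m}\big).
\end{equation}
The same computation gives $K_n\cV_{m+1}\le(C_m-c\,\Ip)\cV_m$. By Lemma \ref{lem:J}, $\norm{\cdot}_V$ is bounded wherever $\Ip$ is bounded. Therefore $K_n\cV_{m+\pb}\le C_m-c\,J\cV_m$, and the solution $u_n(t,y)$ starting at $y\in H_n$ satisfies
\begin{equation}\label{eq:longtime}
\frac1T\int_0^T\EE\big[(J\cV_m)(u_n(t,y))\big]\dd t\le C_m\Big(1+\frac{\cV_{m+\pb}(y)}{T}\Big)
\end{equation}
with $C_m$ independent of $T$.

\begin{lem}\label{lem:existence}
The set $\cM$ is not empty.
\end{lem}

\begin{proof}
By \eqref{eq:longtime} and the Krylov--Bogoliubov argument, \eqref{eq:galerkin} has an invariant probability measure $\tilde\mu_n$ with $\int J\cV_m\dd\tilde\mu_n\le C_m$ for all $m$. Lemma \ref{lem:J} gives $\int N\dd\tilde\mu_n\le C$. The sublevel sets of $N$ are compact in $V$ and bounded in $H^{1,2p}$, hence compact in $X$ by interpolation. Thus a subsequence of $(\tilde\mu_n)$ converges weakly on $X$ to a probability measure $\mu$ satisfying \eqref{eq:M}. For $\phi\in\fcb$ and large $n$ we have $\int K\phi\dd\tilde\mu_n=\int K_n\phi\dd\tilde\mu_n=0$. The function $K\phi$ is continuous on $X$, and it is uniformly integrable with respect to $(\tilde\mu_n)$ by \eqref{eq:growth}. Hence $\int K\phi\dd\mu=0$.
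\end{proof}

From now on $\mu$ is an arbitrary element of $\cM$. It need not be a limit of invariant measures of \eqref{eq:galerkin}, so we first have to relate it to the Galerkin dynamics. We use the superposition principle of Figalli \cite{Fig} and Trevisan \cite[Theorem 2.5]{Tre} in the following form. Let $\rho$ be a probability measure on $\R^d$, let $\Sigma$ be a nonnegative symmetric matrix and let $G\in L^1(\rho;\R^d)$. If $\int(\frac12\tr(\Sigma D^2\phi)+G\cdot D\phi)\dd\rho=0$ for all $\phi\in C_b^2(\R^d)$, then the martingale problem for this operator has a solution on $C([0,T];\R^d)$ whose one-time marginals all equal $\rho$. We compare this solution with the Galerkin solution by the argument that Yudovich \cite{Yud} introduced for the Euler equations. Put
\[
\mu_n=\mu\circ\pi_n^{-1},\qquad \delta_n=\Big(\int\norm{x-\pi_nx}_X^{\pb}\dd\mu(x)\Big)^{1/\pb}.
\]
By dominated convergence, $\delta_n\to0$.

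\begin{lem}\label{lem:coupling}
Let $T>0$. For every $n$ there are a solution $u_n$ of \eqref{eq:galerkin} and a continuous $H_n$-valued process $v_n$ on a common probability space such that $u_n(0)=v_n(0)$, the law of $v_n(t)$ is $\mu_n$ for all $t\in[0,T]$, and
\begin{equation}\label{eq:coupling}
\PP\Big(\sup_{t\le T}\norm{v_n(t)-u_n(t)}_H^2>2^{-q}\Big)\le\PP\big(\Xi_n>c\,q^{1/p'}\big)+C8^q\delta_n
\qquad\text{for all }q\ge b.
\end{equation}
Here $c,C$ do not depend on $q$, and
\[
\Xi_n=\sup_{t\le T}\norm{u_n(t)}_H+\int_0^T\big(J(u_n)+\norm{v_n-u_n}_V^2\big)\dd t .
\]
\end{lem}

\begin{proof}
Let $\mu(\mathrm dx\,|\,y)$ be the conditional distribution of $x$ given $\pi_nx=y$, and set
\[
\bar F_n(y)=\int\pi_nF(x)\,\mu(\mathrm dx\,|\,y).
\]
Then $\bar F_n\in L^1(\mu_n)$ by \eqref{eq:M}, and the superposition principle applies to $\rho=\mu_n$, $\Sigma=Q_n$ and $G=\bar F_n$. Let $v=v_n$ be the resulting process. By L\'evy's theorem,
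\[
W_n(t)=v(t)-v(0)-\int_0^t\bar F_n(v(s))\dd s
\]
is a Brownian motion with covariance $Q_n$ in the filtration of $v$. Let $u=u_n$ solve \eqref{eq:galerkin} with this $W_n$ and with $u(0)=v(0)$.

The difference $z=v-u$ is absolutely continuous, and
\[
\dot z=\big(F_n(v)-F_n(u)\big)+\big(\bar F_n(v)-F_n(v)\big).
\]
We estimate the first bracket by Lemma \ref{lem:onesided}(a) and the second by Lemma \ref{lem:trunc}(a). With some $C_0\ge1$ this gives
\begin{equation}\label{eq:diff}
\frac{\mathrm d}{\mathrm dt}\norm{z}_H^2\le C_0q^{1/p}\,\Theta\,\norm{z}_H^{2-2/q}+C_0\big(1+\norm{u}_H+\norm{z}_H\big)\zeta,
\end{equation}
where $\Theta=J(u)+\norm{z}_V^2$ and
\[
\zeta(t)=\int\norm{x-\pi_nx}_X\big(1+\norm{x}_X+\norm{z(t)}_X\big)^{\pb-1}\mu(\mathrm dx\,|\,v(t)).
\]
By \eqref{eq:M}, Lemma \ref{lem:J} and \eqref{eq:apriori} with $m=\pb/2$ we have
\begin{equation}\label{eq:Xi}
\EE\,\Xi_n+\EE\int_0^T\norm{z}_X^{\pb}\dd t\le C.
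\end{equation}
H\"older's inequality therefore yields $\EE\int_0^T\zeta\dd t\le C\delta_n$.

Take $c=1/(4C_0)$ and consider the event on which $\Xi_n\le cq^{1/p'}$ and $\int_0^T\zeta\dd t\le c8^{-q}$. Up to the first time at which $\norm{z}_H=1$, the time integral of the last term in \eqref{eq:diff} is at most $(2+q)8^{-q}\le4^{-q}$. Up to this time Bihari's inequality gives
\[
\norm{z(t)}_H^{2/q}\le\frac14+C_0q^{1/p-1}\int_0^T\Theta\dd t\le\frac12 .
\]
So on this event $\norm{z}_H$ never reaches $1$, and $\norm{z}_H^2\le2^{-q}$ on $[0,T]$. Markov's inequality for $\int_0^T\zeta\dd t$ finishes the proof.
\end{proof}

\begin{cor}\label{cor:rate}
\textup{(a)} $\int(N+\cV_m)\dd\mu<\infty$ for all $m$.

\textup{(b)} For $T=1$ there is $\varkappa>0$ such that, for all $m$,
\[
\PP\big(\norm{v_n(1)-u_n(1)}_H>n^{-\varkappa}\big)\le C_m(\log n)^{-m}.
\]
\end{cor}

\begin{proof}
(a) In \eqref{eq:coupling} let first $n\to\infty$ and then $q\to\infty$, using \eqref{eq:Xi}. We find that $\sup_{t\le T}\norm{v_n-u_n}_H\to0$ in probability. Hence the law of $u_n(t)$ converges weakly on $H$ to $\mu$ for each $t\le T$. The function $N_m=N+\cV_m$ is lower semicontinuous on $H$, and $N_m\le CJ\cV_m$ on $H_n$. We condition on $u_n(0)$ and use \eqref{eq:longtime} to obtain, for $R>0$,
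\[
\int N_m\wedge R\dd\mu\le\liminf_{n\to\infty}\frac1T\int_0^T\EE\big[N_m(u_n(t))\wedge R\big]\dd t
\le\int\Big[C_m\Big(1+\frac{\cV_{m+\pb}}{T}\Big)\Big]\wedge R\dd\mu .
\]
Now let $T\to\infty$ and then $R\to\infty$.

(b) We have $\norm{x-\pi_nx}_V^{\pb}\le n^{-1/4}\norm{x}_{H^{3/2}}^{1/2}\norm{x}_V^{\pb-1/2}$. By (a), the integral of the left side is $O(n^{-1/4})$. If $p>2$, we interpolate this with $\int\norm{x-\pi_nx}_{1,2p}^p\dd\mu\le C$. In all cases $\delta_n\le Cn^{-8\varkappa}$ for some $\varkappa>0$. By (a) and \eqref{eq:apriori}, every moment of $\Xi_n$ is bounded uniformly in $n$. For large $n$ the claim follows from \eqref{eq:coupling} with $q=2\varkappa\log_2n$.
\end{proof}

The enstrophy balance controls second derivatives only after integration in time. We need high moments at a fixed time. On $H_n$ we have $\An=-D\Phi$ for the convex function
\[
\Phi(x)=\frac{\nu_0}{p}\int_{\To}(\omega_x^p-1)\dd\xi .
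\]
Along the deterministic gradient flow $\norm{D\Phi}_H$ is nonincreasing \cite{Brezis}. Our noise is too rough for It\^o's formula for $\norm{D\Phi}_H^2$ to be useful, while It\^o's formula for $\Phi$, as in \cite{Gess}, again gives an integral in time. We recover an averaged form of the monotonicity from the relative potential
\begin{equation}\label{eq:relative}
\Phi(x\,|\,y)=\Phi(x)-\Phi(y)+\scp{\Ap(y)}{x-y}\ge0 .
\end{equation}

\begin{prop}\label{prop:H2}
There is $\alpha=\alpha(p)\ge1$ with the following property. If $u_n$ are solutions of \eqref{eq:galerkin} with $\sup_n\EE\norm{u_n(0)}_V^m<\infty$ for all $m$, then
\[
\big(\EE\norm{Au_n(1)}_H^m\big)^{1/m}\le C_m(\log n)^\alpha\qquad\text{for all }m\ge 2.
\]
\end{prop}

\begin{proof}
Fix $m\geq2$ and write $[\,\cdot\,]$ for the norm of $L^m(\PP)$. Put
\[
u_t=u_n(t),\qquad \ell=\log n,\qquad h_t=\norm{\An(u_t)}_H^2,\qquad a_t=\norm{\omega_{u_t}}_{L^\infty}^{(p-2)_+},
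\]
as well as $\gamma=(p-2)_+/p$ and $\theta=(1+\gamma)/2\in[\frac12,1)$. For fixed $n$ all moments below are finite by \eqref{eq:apriori}. Let
\[
Y=1+\sup_{0<t\le1}t^2[h_t].
\]
Fix $T\in(0,1]$ and put $Z=4Y/T^2$. The constants below do not depend on $T$. For $t\in[T/2,T]$ we have $[h_t]\le Z$, and hence $[a_t]\le C\ell Z^\gamma$ by Lemma \ref{lem:elliptic} and \eqref{eq:apriori}.

\emph{Step 1: It\^o's formula.} We consider two cases at once:
\[
\text{(i)}\quad s\in[T/2,T),\ y=u_s;\qquad\qquad\text{(ii)}\quad s=T/2,\ y=0 .
\]
For $t\in[s,T]$ let $\cE_t=\Phi(u_t\,|\,y)$ and $d_t=\An(u_t)-\An(y)$. Then
\[
\mathrm d\cE_t=-\scp{d_t}{\An(u_t)+B_n(u_t)}\dd t+\tfrac12\tr\big(Q_nD^2\Phi(u_t)\big)\dd t-\scp{d_t}{\mathrm dW_n}.
\]
We use
\[
2\scp{d_t}{\An(u_t)}=h_t-\norm{\An(y)}_H^2+\norm{d_t}_H^2,\qquad
2|\scp{d_t}{B_n(u_t)}|\le\norm{d_t}_H^2+\norm{B_n(u_t)}_H^2
\]
and obtain
\begin{equation}\label{eq:ito}
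2\cE_t+\int_s^th_{t'}\dd t'\le2\cE_s+(t-s)\norm{\An(y)}_H^2+\int_s^t\rho_{t'}\dd t'+2M^\ast .
\end{equation}
Here $M^\ast$ is the supremum over $[s,T]$ of the absolute value of $M_t=\int_s^t\scp{d_{t'}}{\mathrm dW_n(t')}$, and
\[
\rho_t=\norm{B_n(u_t)}_H^2+\tr\big(Q_nD^2\Phi(u_t)\big)\le C\ell\norm{u_t}_V^4+Ca_t
\]
by Lemma \ref{lem:B}, \eqref{eq:DS} and Assumption \ref{assum:Q}. Thus $[\rho_t]\le C\ell Z^\gamma$. It is essential that the coefficient of $(t-s)\norm{\An(y)}_H^2$ in \eqref{eq:ito} is exactly one.

\emph{Step 2: the martingale.} By \eqref{eq:Q} and Lemma \ref{lem:S}(a),(b),
\[
\frac{\mathrm d}{\mathrm dt}\langle M\rangle_t\le C_Q\norm{\bS(\bE u_t)-\bS(\bE y)}_{L^2}^2\le C(a_t+a_s)\cE_t .
\]
Let $\tau=T-s$ and $\cE^\ast=\sup_{[s,T]}\cE_t$. The Burkholder--Davis--Gundy and Cauchy--Schwarz inequalities give
\begin{equation}\label{eq:BDG}
[M^\ast]\le C[\cE^\ast]^{1/2}(\tau\ell Z^\gamma)^{1/2}.
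\end{equation}
In case (i), $\cE_s=0$ and $\norm{\An(y)}_H^2=h_s$. In case (ii), $\An(y)=0$, and convexity gives $\cE_s=\Phi(u_s)\le h_s^{1/2}\norm{u_s}_H$. In that case $[\cE_s]\le CZ^{1/2}\le C\tau Z$, because $\tau Z^{1/2}=Y^{1/2}\ge1$. In both cases \eqref{eq:ito} implies $[\cE^\ast]\le C\tau\ell Z+[M^\ast]$. Together with \eqref{eq:BDG} this gives first $[\cE^\ast]\le C\tau\ell Z$ and then
\begin{equation}\label{eq:mart}
[M^\ast]\le C\tau\ell Z^\theta .
\end{equation}

\emph{Step 3: shrinking the time interval.} Let $\bar h(s)=\frac1{T-s}\int_s^Th_t\dd t$. We take $t=T$ in \eqref{eq:ito}, divide by $\tau$ and use \eqref{eq:mart}. Cases (i) and (ii) give, respectively,
\[
\big[(\bar h(s)-h_s)_+\big]\le C\ell Z^\theta,\qquad
[\bar h(T/2)]\le CT^{-1}Z^{1/2}+C\ell Z^\theta .
\]
Pathwise we have $\bar h'(s)=(\bar h(s)-h_s)/(T-s)$. By Minkowski's inequality, for $s\in[T/2,T)$,
\begin{equation}\label{eq:shrink}
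[\bar h(s)]\le CT^{-1}Z^{1/2}+C\ell Z^\theta\Big(1+\log\frac{T}{2(T-s)}\Big).
\end{equation}
At $x\in H_n$, the maps $\An$, $B_n$ and their derivatives are bounded by a constant times a fixed power of $n(1+\norm{x}_H)$. By \eqref{eq:galerkin} and \eqref{eq:apriori} there is therefore $k=k(p)$ with $[h_T-h_t]\le Cn^k(T-t)^{1/2}$ for $t\le T$. For $s=T-\frac T2n^{-2k}$ we get $[h_T]\le[\bar h(s)]+C$, and \eqref{eq:shrink} becomes
\[
T^2[h_T]\le C\big(TZ^{1/2}+\ell^2T^2Z^\theta+1\big)\le C\ell^2Y^\theta .
\]
Taking the supremum over $T$ gives $Y\le C\ell^2Y^\theta$. Hence $[h_1]\le C_m\ell^{2/(1-\theta)}$, with an exponent that does not depend on $m$. The claim now follows from Lemma \ref{lem:elliptic} and \eqref{eq:apriori}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:measure}]
Existence is Lemma \ref{lem:existence}. Let $\mu\in\cM$, and take $u_n,v_n$ from Lemma \ref{lem:coupling} with $T=1$. Proposition \ref{prop:H2} applies by Corollary \ref{cor:rate}(a). Fix $\eps>0$, and for an integer $j$ let $n=\lceil\exp(j^{\eps/(2\alpha)})\rceil$. For large $j$ we have $n\ge j$ and $2j^2n^{-\varkappa}\le1$. Since $\norm{A\pi_jv}_H\le\norm{Au}_H+2j^2\norm{v-u}_H$, it follows that
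\begin{align*}
\mu\big(\norm{A\pi_jx}_H>2j^\eps\big)
&\le\PP\big(\norm{Au_n(1)}_H>j^\eps\big)+\PP\big(\norm{v_n(1)-u_n(1)}_H>n^{-\varkappa}\big)\\
&\le C_mj^{-\eps m/2}+C_mj^{-\eps m/(2\alpha)}
\end{align*}
for every $m$. So this probability decays faster than any power of $j$. Moreover $\norm{A\pi_jx}_H\le2j^2\norm{x}_H$, and $\norm{x}_H$ has all moments. Hence
\[
\int\norm{A\pi_jx}_H^m\dd\mu\le C_{m,\eps}\,j^{\eps m}\qquad\text{for all }m .
\]
For $0\le s<2$ we have $\norm{x}_{H^s}\le C\sum_{i\ge2}2^{i(s-2)}\norm{A\pi_{2^i}x}_H$. This series converges in every $L^m(\mu)$, as we see by choosing $\eps<2-s$. The last assertion of the theorem follows from \eqref{eq:growth}, because $H^s\hookrightarrow X$ for $s$ close to $2$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The drift is only locally monotone. We compensate for this by adding a small killing potential to $K$, a device used by Da Prato and Debussche \cite{DD1,DD2}. The main difficulty is then the Galerkin error $\scp{F(x)-F(\pi_nx)}{D\phi}$. By Theorem \ref{thm:measure}, its first factor is almost of order $n^{-1}$ in $V^\ast$. A Lipschitz bound on $\phi$ only gives $\norm{D\phi}_V\le Cn$, which just fails to make the product small. We therefore put the upper bound $\delta\norm{D\phi}_V$ for this error into the equation, once with each sign. The next lemma solves the two resulting equations. Its proof uses doubling of variables as in \cite{CIL}, and the mollification of Bellman equations as in \cite{Krylov}. Lipschitz constants refer to the norm of $H$.

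\begin{lem}\label{lem:HJB}
Let $\lambda\ge2$, $L\ge1$ and $\delta>0$. Let $f,U:H_n\to\R$ be $L$-Lipschitz with $|f|\le1$ and $U\ge0$. Let $G:H_n\to H_n$ be Lipschitz with
\begin{equation}\label{eq:G}
\scp{G(x)-G(y)}{x-y}\le-L^{-1}\norm{x-y}_V^2+\big(\lambda-2+U(x)\vee U(y)\big)\norm{x-y}_H^2
\end{equation}
for all $x,y\in H_n$. Put $\cL\phi=(\lambda+U)\phi-\frac12\tr(Q_nD^2\phi)-\scp{G}{D\phi}$. Then there are $\phi_+,\phi_-\in C_b^2(H_n)$ such that
\begin{gather}
|\phi_\pm|\le1/\lambda,\qquad\norm{D\phi_\pm}_H\le2L,\qquad\phi_+-\phi_-\le2L^{3/2}\delta,\label{eq:HJB1}\\
\delta\norm{D\phi_\pm}_V-\delta\le\pm(\cL\phi_\pm-f)\le4nL\delta .\label{eq:HJB2}
\end{gather}
\end{lem}

\begin{proof}
Let $\eta\in(0,1)$ and $\sigma\in\{+1,-1\}$. The uniformly elliptic equation
\begin{equation}\label{eq:HJB}
\cL\psi_\sigma-\eta^2\tr D^2\psi_\sigma=f+\sigma\delta\norm{D\psi_\sigma}_V\qquad\text{on }H_n
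\end{equation}
has a $C^2$ solution with $|\psi_\sigma|\le1/\lambda$. Indeed, consider first the Dirichlet problem with zero boundary values on a ball. The last term can be read as a linear first order term with bounded coefficients. So the maximum principle gives the a priori bound $1/\lambda$, and the linear $W^{2,q}$ and Schauder estimates together with the Leray--Schauder theorem give a classical solution \cite[Chapters 6, 9, 11]{GT}. The interior estimates do not depend on the radius, and we let it tend to infinity along a subsequence.

We claim that for $\sigma,\sigma'\in\{\pm1\}$ and every $\beta>0$ with $\beta^2\ge L\delta^2(\sigma-\sigma')^2/4$,
\begin{equation}\label{eq:doubling}
\Psi(x,y):=\psi_\sigma(x)-\psi_{\sigma'}(y)-2L\big(\norm{x-y}_H^2+\beta^2\big)^{1/2}\le0 .
\end{equation}
For $\varsigma>0$ let $(x,y)$ be a maximum point of $\Psi(x,y)-\varsigma\norm{x}_H^2$. Since $\Psi$ is bounded above, $\varsigma\norm{x}_H^2\to0$ and $\Psi(x,y)\to\sup\Psi$ as $\varsigma\to0$. Write
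\[
z=x-y,\qquad\varrho=(\norm{z}_H^2+\beta^2)^{1/2},\qquad\bar U=U(x)\vee U(y).
\]
At the maximum point,
\[
D\psi_\sigma(x)-2\varsigma x=D\psi_{\sigma'}(y)=\frac{2Lz}{\varrho},\qquad
D^2\psi_\sigma(x)-D^2\psi_{\sigma'}(y)\le2\varsigma\,\mathrm{Id}.
\]
The inequality is obtained by moving $x$ and $y$ by the same vector. We subtract the equations \eqref{eq:HJB} at $x$ and at $y$. Replacing $U(x)$ and $U(y)$ by $\bar U$ costs at most $L\norm{z}_H$, and $f(x)-f(y)\le L\norm{z}_H$. Since $G$ grows at most linearly, all terms containing $\varsigma$ tend to zero. Thus
\[
(\lambda+\bar U)\big(\psi_\sigma(x)-\psi_{\sigma'}(y)\big)
\le\frac{2L}{\varrho}\Big(\scp{G(x)-G(y)}{z}+|\sigma-\sigma'|\delta\norm{z}_V\Big)+2L\norm{z}_H+o(1).
\]
By \eqref{eq:G} and $|\sigma-\sigma'|\delta\norm{z}_V\le L^{-1}\norm{z}_V^2+\beta^2$, the right side is at most
\[
\frac{2L}{\varrho}\Big((\lambda-2+\bar U)\norm{z}_H^2+\beta^2\Big)+2L\norm{z}_H+o(1)\le2L\varrho(\lambda+\bar U)+o(1).
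\]
This proves \eqref{eq:doubling}. Taking $\sigma=\sigma'$ and $\beta\to0$ shows that $\psi_\pm$ are $2L$-Lipschitz. In particular $\norm{D\psi_\pm}_V\le3nL$. Taking $\sigma=1$, $\sigma'=-1$, $x=y$ and $\beta=L^{1/2}\delta$ gives $\psi_+-\psi_-\le2L^{3/2}\delta$.

Let $\chi_\eta$ be a standard mollifier on $H_n$ supported in the ball of radius $\eta$, and put $\phi_\pm=\psi_\pm\ast\chi_\eta$. These functions lie in $C_b^2(H_n)$ and satisfy \eqref{eq:HJB1}. Now convolve \eqref{eq:HJB} with $\chi_\eta$. The functions $f,U,G,\psi_\pm$ are Lipschitz with constants independent of $\eta$, and $D^2\phi_\pm=O(\eta^{-1})$. Hence, for fixed $n$ and uniformly on $H_n$,
\[
\cL\phi_\pm-f=\pm\delta\,\norm{D\psi_\pm}_V\ast\chi_\eta+O(\eta).
\]
Since $\norm{D\phi_\pm}_V\le\norm{D\psi_\pm}_V\ast\chi_\eta\le3nL$, we obtain \eqref{eq:HJB2} for small $\eta$.
\end{proof}

Our killing potential is a multiple of $w=\cV_b$. By Theorem \ref{thm:measure}, $w\in L^r(\mu)$ for all $r<\infty$.

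\begin{prop}\label{prop:resolvent}
Let $\mu\in\cM$, $r\in[1,\infty)$ and $\kappa>0$. There is $\lambda\ge3$ such that for every $f\in\fcb$ with $|f|\le1$ there are $\phi_n\in\fcb$ with
\[
|\phi_n|\le1/\lambda\qquad\text{and}\qquad(\lambda+\kappa w-K)\phi_n\to f\quad\text{in }L^r(\mu).
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:onesided}(b) we can choose $\lambda\ge3$ such that, for all $x,y\in\Ds$,
\begin{equation}\label{eq:lambda}
\scp{F(x)-F(y)}{x-y}\le-c\,\Gamma(x,y)+\big(\lambda-3+\kappa(w(x)\vee w(y))\big)\norm{x-y}_H^2,
\end{equation}
where $\Gamma$ is the weighted dissipation defined in \eqref{eq:Gamma}. Fix $\eps>0$ with
\begin{equation}\label{eq:eps}
r(8b+2p+2)\eps<1,
\end{equation}
and let $n$ be so large that $f=f\circ\pi_n$. Define
\[
\Omega_n=\{x:\norm{x}_{H^{2-\eps}}\le n^\eps\},\qquad\cC_n=\{y\in H_n:\norm{Ay}_H\le2n^{2\eps}\}.
\]
Then $\pi_n\Omega_n\subset\cC_n$. By Theorem \ref{thm:measure}, $\mu(\Omega_n^c)=O(n^{-m})$ for every $m$.

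\emph{Step 1: extension of the coefficients from $\cC_n$ to $H_n$.} For $y\in\cC_n$ we have
\[
\norm{\omega_y}_{L^\infty}\le1+C\sqrt{\log n}\,\norm{Ay}_H\le Cn^{3\eps},\qquad
\norm{Dw(y)}_H=2b\,\cV_{b-1}(y)\norm{Ay}_H\le Cn^{4b\eps}.
\]
As $p-2>-1$, the first bound gives $\Gamma(x,y)\ge cn^{-3\eps}\norm{x-y}_V^2$ for $x,y\in\cC_n$. The Lipschitz constant $\Lambda_0$ of $F_n$ on $\cC_n$ grows at most polynomially in $n$. Let $\Pi$ be the nearest point projection of $H_n$ onto the closed convex set $\cC_n$, and put
\[
U=\kappa\,w\circ\Pi,\qquad G(y)=F_n(\Pi y)-(\Lambda_0^2+2n^2)(y-\Pi y).
\]
Given $x,y\in H_n$, write $z=x-y=z_1+z_2$ with $z_1=\Pi x-\Pi y$. Projections onto convex sets satisfy $\scp{z_1}{z_2}\ge0$. Hence $\norm{z_1}_H\le\norm{z}_H$ and $\scp{z_2}{z}\ge\norm{z_2}_H^2$. Also $\norm{z_2}_V^2\le2n^2\norm{z_2}_H^2$. With $\bar U=U(x)\vee U(y)$, \eqref{eq:lambda} yields
\begin{align*}
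\scp{G(x)-G(y)}{z}&\le-cn^{-3\eps}\norm{z_1}_V^2+(\lambda-3+\bar U)\norm{z_1}_H^2\\
&\qquad+\Lambda_0\norm{z_1}_H\norm{z_2}_H-(\Lambda_0^2+2n^2)\norm{z_2}_H^2\\
&\le-cn^{-3\eps}\norm{z_1}_V^2-\norm{z_2}_V^2+(\lambda-2+\bar U)\norm{z}_H^2 .
\end{align*}
Thus the hypotheses of Lemma \ref{lem:HJB} hold with $L=C_1n^{4b\eps}$, where $C_1$ is a large constant independent of $n$.

\emph{Step 2: pointwise bounds for the errors.} Let $x\in\Omega_n$. Then
\[
|w(x)-w(\pi_nx)|\le b\,\cV_{b-1}(x)\norm{x-\pi_nx}_V^2\le Cn^{-2+2(b+1)\eps}.
\]
Put $\delta=C_2n^{-1+2(p+1+b)\eps}$. If $C_2$ is large, this bound and Lemma \ref{lem:trunc}(b) give
\begin{equation}\label{eq:delta}
\kappa|w(x)-w(\pi_nx)|\le\delta,\qquad\norm{F(x)-F(\pi_nx)}_{V^\ast}\le\delta\qquad\text{for }x\in\Omega_n .
\end{equation}
Take $\phi_\pm$ from Lemma \ref{lem:HJB}, regard them as elements of $\fcb$, and set
\[
R_\pm=(\lambda+\kappa w-K)\phi_\pm-f .
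\]
For $x\in H^{2-\eps}$ and $y=\pi_nx$ we have
\begin{equation}\label{eq:R}
R_\pm(x)=(\cL\phi_\pm-f)(y)+\big(\kappa w(x)-U(y)\big)\phi_\pm(y)-\scp{F(x)-G(y)}{D\phi_\pm(y)} .
\end{equation}
If $x\in\Omega_n$, then $U(y)=\kappa w(y)$ and $G(y)=F_n(y)$. By \eqref{eq:delta}, the last two terms of \eqref{eq:R} are then together at most $\delta+\delta\norm{D\phi_\pm(y)}_V$ in absolute value. So \eqref{eq:HJB2} implies
\begin{equation}\label{eq:Rgood}
-2\delta\le\pm R_\pm\le8nL\delta\qquad\text{on }\Omega_n .
\end{equation}
For arbitrary $x\in H^{2-\eps}$, we combine \eqref{eq:R} with \eqref{eq:HJB1}, \eqref{eq:HJB2} and Lemma \ref{lem:trunc}(b). This gives $|R_\pm(x)|\le Cn^k(1+\norm{x}_{H^{2-\eps}})^k$ for some $k$ independent of $n$. By Theorem \ref{thm:measure} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:Rbad}
\int_{\Omega_n^c}\big(|R_\pm|+|R_\pm|^r\big)\dd\mu=O(n^{-m})\qquad\text{for every }m.
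\end{equation}

\emph{Step 3: infinitesimal invariance.} Since $\int K\phi_\pm\dd\mu=0$, \eqref{eq:HJB1} gives
\[
\int(R_+-R_-)\dd\mu=\int(\lambda+\kappa w)(\phi_+-\phi_-)\dd\mu\le CL^{3/2}\delta .
\]
On $\Omega_n$ we have $|R_+|\le R_++4\delta\le R_+-R_-+6\delta$ by \eqref{eq:Rgood}. With \eqref{eq:Rbad} it follows that
\[
\int_{\Omega_n}|R_+|\dd\mu\le CL^{3/2}\delta .
\]
We interpolate this with the uniform bound \eqref{eq:Rgood}:
\[
\int_{\Omega_n}|R_+|^r\dd\mu\le C(nL\delta)^{r-1}L^{3/2}\delta\le Cn^{-1}\big(nL^{3/2}\delta\big)^r\le Cn^{-1+r(8b+2p+2)\eps}.
\]
By \eqref{eq:eps} and \eqref{eq:Rbad}, $R_+\to0$ in $L^r(\mu)$. So we can take $\phi_n=\phi_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\psi\in L^{r'}(\mu)$ satisfy $\int\psi\,(1-K)\phi\dd\mu=0$ for all $\phi\in\fcb$. To prove \eqref{eq:range} we must show that $\psi=0$. Let $\kappa>0$, and take $\lambda$, $f$ and $\phi_n$ as in Proposition \ref{prop:resolvent}. Then
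\[
\int f\psi\dd\mu=\lim_{n\to\infty}\int(\lambda-1+\kappa w)\phi_n\psi\dd\mu\le\frac1\lambda\int(\lambda-1+\kappa w)|\psi|\dd\mu .
\]
The supremum of the left side over all $f\in\fcb$ with $|f|\le1$ is $\int|\psi|\dd\mu$. Rearranging, we obtain
\[
\int|\psi|\dd\mu\le\kappa\int w|\psi|\dd\mu\le\kappa\norm{w}_{L^r(\mu)}\norm{\psi}_{L^{r'}(\mu)} .
\]
The parameter $\lambda$ has dropped out. Letting $\kappa\to0$ gives $\psi=0$.
\end{proof}

\appendix
\section{Estimates for the Drift}

Lemmas \ref{lem:S} and \ref{lem:B} are standard, and estimates like those of Lemma \ref{lem:J} are well known; see \cite[Chapter 5]{MNRR} and the appendix of \cite{Sauer}. We include short proofs that cover all $p\in(1,\infty)$. We freely use Korn's inequality $\norm{x}_{1,q}\le C_q\norm{\bE x}_{L^q}$ and the identities $\norm{x}_V^2=2\norm{\bE x}_{L^2}^2$ and $\norm{Ax}_H^2=2\norm{\nabla\bE x}_{L^2}^2$.

\subsection{Properties of the Operator $\Ap$}
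The derivative $D\bS(E)$ is symmetric and satisfies
\begin{equation}\label{eq:DS}
c\,(1+|E|^2)^{\frac{p-2}2}|Z|^2\le D\bS(E)Z:Z\le C(1+|E|^2)^{\frac{p-2}2}|Z|^2
\end{equation}
with $c=\nu_0\min\{1,p-1\}$ and $C=\nu_0\max\{1,p-1\}$. Recall \eqref{eq:relative}, and define
\begin{equation}\label{eq:Gamma}
\Gamma(x,y)=\int_{\To}(\omega_x+\omega_y)^{p-2}|\bE(x-y)|^2\dd\xi .
\end{equation}

\begin{lem}\label{lem:S}
Let $x,y\in X$.
\begin{enumerate}
\item[(a)] $|\bS(\bE x)-\bS(\bE y)|\le C(\omega_x+\omega_y)^{p-2}|\bE(x-y)|$.
\item[(b)] $\scp{\Ap(x)-\Ap(y)}{x-y}\le-c\,\Gamma(x,y)$ and $\Phi(x\,|\,y)\ge c\,\Gamma(x,y)$.
\item[(c)] If $x\in\Ds$, then $\scp{\Ap(x)}{Ax}\ge c\,\Ip(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\omega(t)=\omega_{tx+(1-t)y}$ and $t_0=\omega_y/(\omega_x+\omega_y)$. The triangle inequality for the vectors $(1,\bE x)$ and $(1,\bE y)$ gives
\[
|t-t_0|\le\frac{\omega(t)}{\omega_x+\omega_y}\le1,\qquad t\in[0,1].
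\]
Since $p-2>-1$, both $\int_0^1\omega(t)^{p-2}\dd t$ and $\int_0^1(1-t)\omega(t)^{p-2}\dd t$ are comparable to $(\omega_x+\omega_y)^{p-2}$. Now (a) and (b) follow from \eqref{eq:DS} and Taylor's formula. For (c), integration by parts gives $\scp{\Ap(x)}{Ax}=\sum_j\int D\bS(\bE x)\partial_j\bE x:\partial_j\bE x\dd\xi$.
\end{proof}

\begin{lem}\label{lem:J}
For $x\in\Ds$ and $q\ge1$, with $C$ independent of $q$,
\[
\norm{\omega_x}_{L^q}^p\le CqJ(x),\qquad\norm{x}_V\le C\big(1+\Ip(x)\big),\qquad N(x)\le CJ(x).
\]
\end{lem}

\begin{proof}
Let $g=\omega_x^{p/2}$. Then $\norm{\nabla g}_{L^2}^2\le C\Ip(x)$. By Chebyshev's inequality, $g\le C(1+\norm{x}_V)^{p/2}$ on at least half of the torus. Poincar\'e's inequality therefore gives $\norm{g}_{W^{1,2}}^2\le CJ(x)$. The first claim follows from the two-dimensional Sobolev inequality $\norm{g}_{L^s}\le C\sqrt s\,\norm{g}_{W^{1,2}}$, $s\ge2$.

Next we use the embedding $W^{1,4/3}\hookrightarrow W^{1/2,2}$, H\"older's inequality and $\omega_x^{-1}\le\omega_x^{p-2}$:
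\[
\norm{x}_{H^{3/2}}^2\le C\norm{\nabla\bE x}_{L^{4/3}}^2\le C\norm{\omega_x}_{L^2}\int_{\To}\omega_x^{-1}|\nabla\bE x|^2\dd\xi\le C(1+\norm{x}_V)\Ip(x).
\]
Hence $\norm{x}_V\le\norm{x}_{H^{3/2}}\le C(1+\Ip(x))$. The remaining terms of $N$ are bounded by the first claim, Korn's inequality and the definition of $J$.
\end{proof}

\begin{lem}\label{lem:elliptic}
Let $y\in H_n$ and $\hat h=1+\norm{\An(y)}_H^2+\norm{y}_V^{\pb}$. With $\gamma=(p-2)_+/p$ and some $k=k(p)$,
\[
\norm{\omega_y}_{L^\infty}^{(p-2)_+}\le C\hat h^\gamma\log n,\qquad\norm{Ay}_H\le C(\hat h\log n)^k .
\]
\end{lem}

\begin{proof}
Let $M=\norm{\omega_y}_{L^\infty}$. Nikol'skii's inequality $\norm{\bE y}_{L^\infty}\le Cn^{2/q}\norm{\bE y}_{L^q}$ with $q=\log n$ and Lemma \ref{lem:J} give $M^p\le CJ(y)\log n$. By Lemma \ref{lem:S}(c) and the definition of $\Ip$,
\[
c\,\Ip(y)\le\hat h^{1/2}\norm{Ay}_H,\qquad\norm{Ay}_H^2\le2M^{(2-p)_+}\Ip(y).
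\]
Hence $J(y)\le CM^{(2-p)_+}\hat h$ and $\norm{Ay}_H\le CM^{(2-p)_+}\hat h^{1/2}$. It follows that
\[
M^{p-(2-p)_+}\le C\hat h\log n .
\]
The exponent on the left is $\min\{p,2p-2\}>0$, and both claims follow.
\end{proof}

\subsection{Properties of the Convection Term $B$ and of the Full Drift}

\begin{lem}\label{lem:B}
For $x,y\in\Ds$ and $z=x-y$,
\[
\scp{B(x)}{Ax}=0,\qquad\scp{B(x)-B(y)}{z}=-\int_{\To}(z\otimes z):\bE y\dd\xi .
\]
For $y\in H_n$ we have $\norm{B(y)}_H^2\le C\norm{y}_V^4\log n$.
\end{lem}

\begin{proof}
Up to sign, $\scp{B(x)}{Ax}$ equals $\int(x\cdot\nabla\operatorname{curl}x)\operatorname{curl}x\dd\xi=0$. The second identity follows from $(x\cdot\nabla)x-(y\cdot\nabla)y=(x\cdot\nabla)z+(z\cdot\nabla)y$ and $\Div x=0$. Finally, $\norm{B(y)}_H\le\norm{y}_{L^\infty}\norm{y}_V$, and the Cauchy--Schwarz inequality for the Fourier coefficients gives $\norm{y}_{L^\infty}^2\le C\norm{y}_V^2\log n$.
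\end{proof}

\begin{lem}\label{lem:onesided}
Let $x,y\in\Ds$ and $z=x-y$.
\begin{enumerate}
\item[(a)] For $q\ge b$, with $C$ independent of $q$,
\[
\scp{F(x)-F(y)}{z}\le Cq^{1/p}\big(J(y)+\norm{z}_V^2\big)\norm{z}_H^{2-2/q}.
\]
\item[(b)] $\scp{F(x)-F(y)}{z}\le-c\,\Gamma(x,y)+C\big(1+\norm{x}_V^2+\norm{y}_V^2\big)^{b-1}\norm{z}_H^2$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The contribution of $\Ap$ is nonpositive. By Lemmas \ref{lem:B} and \ref{lem:J} and Ladyzhenskaya's inequality, the contribution of $B$ is at most
\[
\norm{\bE y}_{L^q}\norm{z}_{L^{2q'}}^2\le\norm{\bE y}_{L^q}\norm{z}_H^{2-4/q}\norm{z}_{L^4}^{4/q}\le C\big(qJ(y)\big)^{1/p}\norm{z}_V^{2/q}\norm{z}_H^{2-2/q}.
\]
Since $1/p+1/q\le1$ and $J\ge1$, we have $J(y)^{1/p}\norm{z}_V^{2/q}\le J(y)+\norm{z}_V^2$.

(b) Let $p_0=\min\{p,2\}$, so that $p_0'=b$. Put $s=4/(4-p_0)$ and $R=1+\norm{x}_V+\norm{y}_V$. The inequalities of Korn and H\"older give $\norm{z}_{1,s}^2\le CR^{2-p_0}\Gamma(x,y)$. The Gagliardo--Nirenberg inequality gives $\norm{z}_{L^4}\le C\norm{z}_H^{1/b}\norm{z}_{1,s}^{1/p_0}$. Hence
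\[
|\scp{B(x)-B(y)}{z}|\le R\norm{z}_{L^4}^2\le C\,\Gamma(x,y)^{1/p_0}\big(R^{2(b-1)}\norm{z}_H^2\big)^{1/b}.
\]
Now use Young's inequality and Lemma \ref{lem:S}(b).
\end{proof}

\begin{lem}\label{lem:trunc}
Let $x\in X$ and $y=\pi_nx$.
\begin{enumerate}
\item[(a)] For $z\in H_n$,
\[
|\scp{F(x)-F(y)}{z}|\le C\big(1+\norm{y}_H+\norm{z}_H\big)\norm{x-y}_X\big(1+\norm{x}_X+\norm{z}_X\big)^{\pb-1}.
\]
\item[(b)] If $0<\eps<1/(p+1)$, then $H^{2-\eps}\subset X$, and for $x\in H^{2-\eps}$,
\[
\norm{F(x)-F(y)}_{V^\ast}\le C_\eps\,n^{-1+(p+1)\eps}\big(1+\norm{x}_{H^{2-\eps}}\big)^{p+1}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $x'=x-y$.

(a) By Lemma \ref{lem:S}(a), H\"older's inequality and $\norm{y}_X\le C\norm{x}_X$, the contribution of $\Ap$ is at most $C(1+\norm{x}_X)^{\pb-2}\norm{x'}_X\norm{z}_X$. The contribution of $B$ is at most
\[
2\norm{y}_{L^\infty}\norm{x'}_H\norm{z}_V+\norm{x'}_H^2\norm{\nabla z}_{L^\infty}
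\le C\norm{y}_H\norm{x'}_V\norm{z}_V+C\norm{x'}_V^2\norm{z}_H .
\]
Here we used $\norm{x'}_H\le n^{-1}\norm{x'}_V$, $\norm{y}_{L^\infty}\le Cn\norm{y}_H$ and $\norm{\nabla z}_{L^\infty}\le Cn^2\norm{z}_H$. The claim follows because $X\hookrightarrow V$ and $\pb\ge2$.

(b) We have $H^{2-\eps}\hookrightarrow H^{1,2/\eps}\hookrightarrow X$ and $H^{1+p\eps}\hookrightarrow H^{1,2/(1-p\eps)}$. By Lemma \ref{lem:S}(a), the bound $(\omega_x+\omega_y)^{p-2}\le(\omega_x+\omega_y)^p$ and H\"older's inequality,
\[
\norm{\bS(\bE x)-\bS(\bE y)}_{L^2}\le C\norm{\omega_x+\omega_y}_{L^{2/\eps}}^p\norm{x'}_{H^{1+p\eps}}
\le Cn^{-1+(p+1)\eps}\big(1+\norm{x}_{H^{2-\eps}}\big)^{p+1}.
\]
Since $H^{2-\eps}\hookrightarrow L^\infty$, we also have
\[
\norm{x\otimes x-y\otimes y}_{L^2}\le C\norm{x}_{H^{2-\eps}}\norm{x'}_H\le Cn^{-1}\norm{x}_{H^{2-\eps}}^2 .\qedhere
\]
\end{proof}

\end{document}
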